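\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=27mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\sg}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\lec}{\lesssim}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\LR}[1]{\langle #1\rangle}
\newcommand{\norm}[2]{\| #1\|_{#2}}
\newcommand{\lin}{v_{\mathrm{lin}}}

\title[Weak solutions of the ``good'' Boussinesq equation]{Unconditional well-posedness and a solvability criterion for the ``good'' Boussinesq equation}
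\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the ``good'' Boussinesq equation on $\R$ is unconditionally well-posed in $H^s\times H^{s-2}$ for every $s\ge -\frac12$. Real-valued solutions bounded in this space are unique under the sole requirement that the quadratic term be locally integrable. For $s<-\frac12$, generic data admit no distributional solution, even locally in space. On $\T$, a distributional solution exists if and only if the data lie in $L^2\times H^{-2}$, and it is unique. These results rest on a theorem for data without decay: a uniformly locally square integrable solution exists for a short time if and only if the free evolution of the data has the same property, and there is at most one such solution. The proof combines normal forms with a gain of integrability obtained by comparing the forward and backward Duhamel formulas.
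\end{abstract}

\maketitle

\section{Introduction}

We consider the Cauchy problem for the ``good'' Boussinesq equation (GB),
\begin{equation}\label{gB}
\begin{cases}
\p_t^2v-\p_x^2v+\p_x^4v+\p_x^2(v^2)=0,\qquad (t,x)\in[0,T]\times Z,\\
(v,\p_tv)|_{t=0}=(\phi_0,\phi_1),
\end{cases}
\end{equation}
on $Z=\R$ or $Z=\T:=\R/2\pi\mathbb{Z}$. Complex values are allowed unless we say otherwise, and we write $\cH^s:=H^s\times H^{s-2}$. Our purpose is to decide when \eqref{gB} has a solution in the ordinary sense of distributions, and whether that solution is unique.

The equation models nonlinear strings \cite{Z74} and waves in shape-memory alloys \cite{FLS87}. Its local well-posedness (LWP) was proved by Bona and Sachs \cite{BS88} for $s>\frac52$, and at the $L^2$ level by Linares \cite{L93} on $\R$ and by Fang and Grillakis \cite{FG96} on $\T$. The $X^{s,b}$ method gave $s>-\frac14$ \cite{F09,FS10}. Kishimoto and Tsugawa \cite{KT10} reached $s>-\frac12$ on $\R$, and Oh and Stefanov \cite{OS13} reached $s>-\frac38$ on $\T$. Kishimoto \cite{K13} then proved LWP in $\cH^s(Z)$ for all $s\ge-\frac12$ and showed that the flow map is discontinuous for $s<-\frac12$. Okamoto \cite{O17} obtained norm inflation below this threshold. Recently Harrop-Griffiths \cite{HG26} and Chen and Shan \cite{CS26} used complete integrability to continue globally the solutions with small data in $H^{-1/2}\times\p_xH^{-3/2}$.

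In these works, solutions of negative regularity are unique in an auxiliary space, such as the modified $X^{s,b}$ space $W^s_T$ of \cite{K13}, or as limits of smooth solutions. Chen and Shan note explicitly that they do not assert uniqueness among all distributional solutions. That stronger property, called unconditional uniqueness after Kato \cite{Ka95}, was studied for Boussinesq equations at nonnegative regularity by Farah \cite{F09b}. Likewise, the ill-posedness results above concern the flow map and do not rule out existence for $s<-\frac12$.

We use the classical notion of solution. Let $J\subset\R$ be an open interval. A \emph{weak solution} on $[0,T]\times J$ is a function $v\in L^2_{\rm loc}([0,T]\times J)$ which satisfies the equation in $\cD'((0,T)\times J)$. The equation gives $\p_t^2v\in L^1_tH^{-4}_{\rm loc}$, so $v\in C^1([0,T];H^{-4}_{\rm loc})$ and the initial condition makes sense. Solutions on $\T$ are periodic solutions on $\R$. The condition $v\in L^2_{\rm loc}$ says only that $v^2$ is locally integrable. For weaker interpretations of the nonlinearity, Christ \cite{C05} proved non-uniqueness for periodic quadratic Schr\"odinger equations in every negative Sobolev space.

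Our main result is the following; Table~1 compares it with earlier work.

\begin{thm}\label{thm_main}
(I) Let $Z=\R$. Two real-valued weak solutions of \eqref{gB} with the same data and with $(v,\p_tv)\in L^\infty(0,T;\cH^{-1/2})$ coincide. The solutions constructed in \cite{K13} are weak solutions. Hence \eqref{gB} is unconditionally locally well-posed in $\cH^s(\R)$ for every $s\ge-\frac12$. The uniqueness statement also holds for complex-valued solutions for which $\norm{v}{L^2([0,T]\times[y-1,y+1])}$ grows at most polynomially in $y$.

(II) Every weak solution on $[0,T]\times J$ satisfies $(v,\p_tv)\in C([0,T];\cH^{-1/2}_{\rm loc}(J))$. If $s<-\frac12$, then for a residual set of data in $\cH^s(Z)$ there is no weak solution on $[0,T]\times J$ for any $T>0$ and any nonempty $J$.

(III) Let $Z=\T$. A weak solution exists for some $T>0$ if and only if $(\phi_0,\phi_1)\in\cH^0(\T)$. It is unique in $L^2([0,T]\times\T)$ and satisfies $(v,\p_tv)\in C([0,T];\cH^0(\T))$.
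\end{thm}

\begin{table}
\begin{center}\small
\begin{tabular}{|c|c|c|}
\hline
Data&Known&This article\\
\hline
$\cH^s(\R)$, $-\frac12\le s<0$&uniqueness in an auxiliary space&unconditional uniqueness\\
\hline
$\cH^s$, $s<-\frac12$&discontinuity, norm inflation&generic non-existence\\
\hline
periodic&LWP for $s\ge-\frac12$&weak solutions classified\\
\hline
without decay&LWP for smooth quasi-periodic data&exact criterion\\
\hline
\end{tabular}
\end{center}
\caption{Earlier results on \eqref{gB} (\cite{K13,O17,GLS20}) and those proved here.}
\end{table}

In particular, the global solutions on $\R$ of \cite{HG26,CS26} are unique among all real weak solutions in $C_t\cH^{-1/2}$. Two limits of the theorem should be noted. We have not removed the growth condition for complex-valued solutions in (I); for real ones it follows from the equation. Also, (III) shows that the periodic solutions of \cite{K13} with data outside $\cH^0$ are not weak solutions, and we say nothing new about their uniqueness.

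Parts (I) and (III) are derived from a result that involves no Sobolev space. Let $\cL_T$ be the space with norm
\[ \norm{v}{\cL_T}:=\sup_{y\in\R}\norm{v}{L^2([0,T]\times[y-1,y+1])}. \]
For tempered distributions $\phi_0,\phi_1$, let
\[ \lin(t):=\cos(t\p_x^2)\phi_0+\frac{\sin(t\p_x^2)}{\p_x^2}\phi_1 \]
be the solution of $\p_t^2v+\p_x^4v=0$ with these data.

\begin{thm}\label{thm_ul}
Let $\phi_0,\phi_1\in\mathcal{S}'(\R)$.

(I) For each $T>0$, \eqref{gB} has at most one weak solution in $\cL_T$.

(II) Such a solution exists for some $T>0$ if and only if $\lin\in\cL_{T_0}$ for some $T_0>0$. For data with $\norm{\lin}{\cL_{T_0}}\le r$ one can take $T=\min\{T_0,c\LR{r}^{-4}\}$, and on this set the map $\lin\mapsto v$ is Lipschitz in $\cL_T$.
\end{thm}

Thus the data space in (II) is the largest one for which solutions in $\cL_T$ can exist. It contains $\cH^{-1/2}(\R)$ by \eqref{smooth} below, and periodic $\cH^0$ data of any period. By Lemma~\ref{lem_linear}~(i) it contains all data lying uniformly locally in $\cH^\delta$ for some $\delta>0$. It also contains finite sums of all of these. Earlier results for non-decaying, nonperiodic data require considerable smoothness; see Gao, Li and Su \cite{GLS20} for GB and Zhao \cite{Z24} for a general class of dispersive equations. Defining the data space through local square integrability of the free evolution follows Koch and Tataru \cite{KoTa01}.

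The main difficulty is that $L^2_{\rm loc}$ is a borderline class. A source in $L^1_{t,x}$ may contribute $O(1)$ to the local $L^2$ norm at every dyadic frequency, so the Duhamel formula alone gains nothing. We use it twice, forward and backward in time. Neither Duhamel integral is controlled in $L^2_t$, but their product is controlled in $L^1_tL^\infty_x$, because
\begin{equation}\label{beta}
\int_{t'}^{t''}\frac{dt}{\sqrt{(t-t')(t''-t)}}=\pi .
\end{equation}
This puts every weak solution locally in $L^4_xL^2_t$, which is enough to justify a normal form transformation. For normal forms we refer to Shatah \cite{S85}, to Babin, Ilyin and Titi \cite{BIT11}, and, for GB, to \cite{OS13}. For Theorem~\ref{thm_main}~(I) we must also show that the local $L^2$ norms cannot grow at spatial infinity. There we use an implicit normal form, together with Strichartz estimates on frequency-dependent time intervals as in Koch and Tzvetkov \cite{KoTz03}. Complete integrability is not used.

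In Section~\ref{sec_pre} we introduce the function spaces, prove the linear estimates, state three key propositions, and deduce from them all the results except Theorem~\ref{thm_main}~(II). The propositions are proved in Sections~\ref{sec_loc}--\ref{sec_unif}. Section~\ref{sec_non} treats non-existence.

\section{Preliminaries}\label{sec_pre}

Put $\Box:=\p_t^2+\p_x^4$, $I:=[0,1]$, $Q_y:=I\times[y-1,y+1]$ and $\cL:=\cL_1$. If $v$ solves \eqref{gB} with $T=\la^{-2}\le1$, then $v^{[\la]}(t,x):=\la^{-2}v(\la^{-2}t,\la^{-1}x)$ solves
\begin{equation}\label{gBmu}
\Box v=\p_x^2(\mu v-v^2)\quad\text{on } I\times\R,\qquad \mu=\la^{-2}.
\end{equation}
A change of variables gives
\begin{equation}\label{scale}
\begin{gathered}
\la^{-1}\norm{v}{\cL_T}\lec\norm{v^{[\la]}}{\cL}\le\la^{-1/2}\norm{v}{\cL_T},\\
\norm{(v^{[\la]},\p_tv^{[\la]})}{L^\infty_t\cH^{-1/2}}\le\la^{-1}\norm{(v,\p_tv)}{L^\infty_t\cH^{-1/2}}.
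\end{gathered}
\end{equation}
Note also that $v-\frac\mu2$ solves \eqref{gBmu} with $\mu=0$.

From now on time norms are taken over $I$ unless indicated. For a mixed Lebesgue norm $E$ we put $\norm{f}{[E]}:=\sup_y\norm{\mathbf{1}_{|x-y|\le1}f}{E}$, so that $\cL=[L^2_{t,x}]$. Fix an even smooth $\psi$ with $\mathbf{1}_{[-1,1]}\le\psi\le\mathbf{1}_{[-2,2]}$. The letters $M,N$ denote dyadic numbers $\ge1$. The operator $P_{\le N}$ has symbol $\psi(\xi/N)$, and
\[ P_1:=P_{\le1},\quad P_N:=P_{\le N}-P_{\le N/2}\ \ (N\ge2),\quad P_{>1}:=1-P_1,\quad f_N:=P_Nf. \]
By the spectrum of a function we mean the support of its Fourier transform in $x$. The operators above, and $\p_x^{-j}P_{>1}$ for $j=1,2$, are convolutions with rapidly decaying finite measures. They are therefore uniformly bounded on each $[E]$ and on polynomially weighted Lebesgue spaces. Bernstein's inequalities hold in these spaces as well.

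For $\sg=\pm$ let
\[ S_\sg(t):=e^{i\sg t\p_x^2},\qquad L_\sg:=\p_t-i\sg\p_x^2,\qquad \cI_\sg G(t):=\int_0^tS_\sg(t-t')G(t')\,dt'. \]
We drop the index $\sg$ when it is fixed. We decompose $v=v^0+v^++v^-$, where
\begin{equation}\label{split}
v^0:=P_1v,\qquad v^\sg:=\tfrac12P_{>1}(v-i\sg\p_x^{-2}\p_tv).
\end{equation}
Then $P_{>1}\p_tv=i\p_x^2(v^+-v^-)$ and
\begin{equation}\label{schr}
L_\sg v^\sg=-\tfrac{i\sg}2P_{>1}\p_x^{-2}\Box v.
\end{equation}

We use the following smoothing, maximal function and Strichartz estimates (see \cite{KPV91,KPV93}):
\begin{gather}
\norm{S(t)f}{L^\infty_xL^2_t}\lec\norm{f}{H^{-1/2}},\qquad \norm{\cI\p_xH}{L^\infty_xL^2_t}\lec\norm{H}{L^1_xL^2_t},\label{smooth}\\
\norm{S(t)f}{L^4_xL^\infty_t}\lec\norm{f}{H^{1/4}},\qquad \norm{S(t)f}{L^4_tL^\infty_x}\lec\norm{f}{L^2}.\label{max}
\end{gather}
The kernel $K_N$ of $S(t)P_N$, or of $S(t)P_N^2$, is $O(\min\{N,|t|^{-1/2}\})$. Combining this with integration by parts in the region $|x|\ge8N|t|$, we get for $|t|\le1$
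\begin{equation}\label{kernel}
|K_N(t,x)|\lec N\LR{Nx}^{-1/2},\qquad\text{and}\qquad |K_N(t,x)|\lec|x|^{-10}\ \text{ if }|x|\ge8N.
\end{equation}

We now define the function spaces. For $u\in C(I;\mathcal{S}')$ put
\[ \norm{u}{Y_\sg}:=\norm{u}{\cL}+\sup_{r\in I}\norm{S_\sg(t-r)u(r)}{\cL}. \]
The Banach spaces $X$ and $Y$ are given by the norms
\begin{align*}
\norm{v}{X}&:=\norm{v}{\cL}+\inf\big\{\norm{F}{[L^2_xL^1_t]}:\Box v=\p_x^2F\big\},\\
\norm{v}{Y}&:=\norm{v}{X}+\norm{v^+}{Y_+}+\norm{v^-}{Y_-}.
\end{align*}

\begin{lem}\label{lem_linear}
For all $N\ge1$ and $r\in I$,
\[ {\rm(i)}\ \ \norm{S_\sg(t-r)f_N}{\cL}\lec\norm{f_N}{[L^2_x]},\qquad {\rm(ii)}\ \ \norm{\cI_\sg G_N}{Y_\sg}\lec N^{1/2}\norm{G_N}{[L^1_{t,x}]}. \]
\end{lem}

\begin{proof}
Since $P_N=\sum_{N'\sim N}P_{N'}P_N$, it suffices to prove the bounds with $f$ and $G$ on the right. Normalize these norms to be $1$. By translation it suffices to estimate on $Q_0$. The parts of $f$ and $G$ in $|x|>10N$ contribute $O(1)$ by \eqref{kernel}, so we may assume that both are supported in $|x|\le10N$. Then $\norm{f}{L^2}\lec N^{1/2}$, and (i) follows from \eqref{smooth}.

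For (ii) let $z=\cI G_N$. We have $\norm{G_N}{L^1_{t,x}}\lec N$, and \eqref{kernel} gives
\[ \norm{z}{L^\infty_{t,x}}\lec N+\sum_{1\le j\lec N}(N/j)^{1/2}\lec N. \]
Hence $\norm{z(r)}{L^2}^2\le2\norm{G_N}{L^1_{t,x}}\norm{z}{L^\infty_{t,x}}\lec N^2$, and \eqref{smooth} yields $\norm{S(t-r)z(r)}{\cL}\lec N^{1/2}$. It remains to bound $z$ itself, and we may assume $N\ge2$. Put $\zeta=\p_x^{-1}z$ and $\varphi(x)=\tanh x$. The virial identity reads
\[ \frac{d}{dt}\Im\int\varphi\bar\zeta z\,dx=2\sg\int\varphi'|z|^2dx-\frac\sg2\int\varphi'''|\zeta|^2dx+\Im\int\varphi\big(z\,\overline{\p_x^{-1}G_N}+\bar\zeta G_N\big)dx. \]
Integrate over $I$. As $\p_x^{-1}$ gains a factor $N^{-1}$, all terms other than the first one on the right contribute $O(N)$. Thus $\norm{z}{L^2(Q_0)}^2\lec N$.
\end{proof}

The next lemma deals with low frequency potentials. They are resonant, so no normal form removes them, and they need not decay.

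\begin{lem}\label{lem_pot}
Let $V\in L^\infty(I\times\R)$ have spectrum in $[-2,2]$.

(i) $\norm{\cI_\sg(Vu)}{Y_\sg}\lec\norm{V}{L^\infty}\norm{u}{Y_\sg}$.

(ii) Suppose that $\norm{V}{L^\infty}\le1$, that $\LR{x}^{-2}u(t)$ is bounded in $H^{-1}$, and that $u=S_\sg(t)u(0)+\cI_\sg(Vu)+R$. Then $\norm{u}{Y_\sg}\lec\norm{u}{\cL}+\norm{R}{Y_\sg}$.
\end{lem}

\begin{proof}
For $t,r\in I$ let $\cA(t,r):=S(t-r)V(r)S(r-t)$. Its norm on $L^2$ is at most $\norm{V}{L^\infty}$. The identity
\[ S(\tau)e^{i\eta x}S(-\tau)f=e^{i\eta x-i\sg\tau\eta^2}f(x-2\sg\tau\eta) \]
shows that its Schwartz kernel is supported in $|x-x'|\le4$. Therefore
\begin{equation}\label{A}
\norm{\LR{x-y}^{-1}\cA(t,r)f}{L^2}\lec\norm{V}{L^\infty}\norm{\LR{x-y}^{-1}f}{L^2}
\end{equation}
uniformly in $y$. Observe that $\norm{u}{\cL}\sim\sup_y\norm{\LR{x-y}^{-1}u}{L^2_{t,x}}$ and
\[ S(t-r)\big[\cI(Vu)(r)\big]=\int_0^r\cA(t,r')S(t-r')u(r')\,dr'. \]
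We use this both with $r$ fixed and with $r=t$. Then \eqref{A} and Minkowski's inequality give (i).

For (ii), fix $t$. The function $h(r):=S(t-r)u(r)$ solves the Volterra equation
\[ h(r)=g(t,r)+\int_t^r\cA(t,r')h(r')\,dr',\qquad g(t,r):=u(t)-R(t)+S(t-r)R(r). \]
Commuting $x$ through $S$ shows that $h$ is bounded in $\LR{x}^2H^{-3}$. The operators $\cA$ are bounded on this space, by the support property and because $[\p_x,\cA]$ has the same form with $\p_xV$ in place of $V$. So $h$ is the sum of its Neumann series. Estimating that series by \eqref{A}, we obtain
\[ \norm{\LR{x-y}^{-1}h(r)}{L^2_x}\lec\norm{\LR{x-y}^{-1}g(t,r)}{L^2_x}+\int_0^1\norm{\LR{x-y}^{-1}g(t,r')}{L^2_x}\,dr'. \]
Now take the $L^2_t$ norm, and then the supremum over $y$ and $r$.
\end{proof}

We next state the three key propositions. The first is a linear regularity result in which nothing is assumed about the initial data.

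\begin{prop}\label{prop_reg}
Let $\Box v=\p_x^2F$ in $(0,1)\times\R$. Fix $k\ge2$, and for $p=1,2$ put
\[ \rho_p(y):=\sum_{j\in\mathbb{Z}}\LR{j-y}^{-k}\big(\norm{v}{L^2(Q_j)}+\norm{F}{L^p_xL^1_t(Q_j)}\big). \]
Then, whenever the right-hand side is finite,
\begin{gather}
\norm{v}{L^4_xL^2_t(Q_y)}\lec\rho_1(y),\label{reg1}\\
\norm{v^0}{L^\infty(Q_y)}+\norm{\p_tv^0}{L^\infty(Q_y)}+\norm{v^\pm}{L^2(Q_y)}\lec\rho_2(y),\label{reg2}\\
\Big(\sum_NN^{-1}\norm{v^\pm_N}{L^\infty_tL^2_x(Q_y)}^2\Big)^{1/2}+\sup_NN^{-3/4}\norm{v^\pm_N}{L^4_xL^\infty_t(Q_y)}\lec\rho_2(y).\label{reg3}
\end{gather}
\end{prop}

The second is the bilinear estimate.

\begin{prop}\label{prop_be}
For $v,w\in X$, the function
\[ R^\sg(v,w):=\cI_\sg\big[P_{>1}(vw)-v^0w^\sg-w^0v^\sg\big] \]
satisfies $\norm{P_NR^\sg(v,w)}{Y_\sg}\lec N^{-1/2}\log(2N)\norm{v}{X}\norm{w}{X}$ for all $N$.
\end{prop}

The third excludes growth at spatial infinity.

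\begin{prop}\label{prop_unif}
Let $v$ be a weak solution on $[0,T]\times\R$ with $(v,\p_tv)\in L^\infty(0,T;\cH^{-1/2})$. If $\norm{v}{L^2([0,T]\times[y-1,y+1])}$ grows at most polynomially in $y$, then $v\in\cL_T$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm_ul}]
Subtract $\frac12$ from $v$ and from $\lin$, and rescale. By \eqref{scale}, it suffices to treat the equation $\Box v=-\p_x^2(v^2)$ on $I$, assuming that $\lin$ (for existence) or $v$ (for necessity and uniqueness) is small in $\cL$. Uniqueness on a longer interval follows by subdividing it. For $v\in\cL$ the problem is equivalent to the following identity in $\mathcal{S}'$:
\begin{equation}\label{IE}
v=\lin-\cD(v^2),\qquad \cD G:=\int_0^t\sin\big((t-t')\p_x^2\big)G(t')\,dt'.
\end{equation}
We claim that
\begin{equation}\label{Ybil}
\norm{\lin}{Y}\lec\norm{\lin}{\cL},\qquad \norm{\cD(vw)}{Y}\lec\norm{v}{Y}\norm{w}{Y}.
\end{equation}
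The first bound follows from \eqref{reg2} with $F=0$, since $S_\sg(t-r)\lin^\sg(r)=\lin^\sg(t)$. For the second, we have $\Box\cD(vw)=\p_x^2(vw)$, and \eqref{reg1} gives $\norm{vw}{[L^2_xL^1_t]}\lec\norm{v}{X}\norm{w}{X}$. By \eqref{kernel} this also bounds $P_1\cD(vw)$ in $L^\infty$. Finally, by \eqref{schr},
\[ (\cD(vw))^\sg=-\tfrac{i\sg}2\big[R^\sg(v,w)+\cI_\sg(v^0w^\sg)+\cI_\sg(w^0v^\sg)\big]. \]
This is bounded in $Y_\sg$ by Proposition~\ref{prop_be}, Lemma~\ref{lem_pot}~(i) and \eqref{reg2}. So \eqref{Ybil} holds. The contraction principle in $Y$ now gives existence and Lipschitz dependence, and \eqref{scale} gives the stated lifespan.

Conversely, let $v$ be any weak solution with $\norm{v}{\cL}\le\e\ll1$. Applying \eqref{reg1} with $F=-v^2$, we find $\norm{v}{[L^4_xL^2_t]}\lec\e$, and hence $\norm{v}{X}\lec\e$. By \eqref{schr},
\begin{equation}\label{vsg}
v^\sg=S_\sg(t)v^\sg(0)+\cI_\sg(i\sg v^0v^\sg)+\tfrac{i\sg}2R^\sg(v,v).
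\end{equation}
The hypotheses of Lemma~\ref{lem_pot}~(ii) hold by \eqref{reg2} and \eqref{reg3}. That lemma and Proposition~\ref{prop_be} give $\norm{v}{Y}\lec\e$. Thus $\lin=v+\cD(v^2)\in\cL$, which proves necessity. If $w$ is a second such solution with the same data, then \eqref{IE} and \eqref{Ybil} give $\norm{v-w}{Y}\lec\e\norm{v-w}{Y}$, so $v=w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main} (I) and (III)]
(I) Let $v$ be real-valued and put $m(x):=\int_0^Tv^2\,dt\ge0$. Integrating the equation in time gives
\[ m''=\p_tv(0)-\p_tv(T)+\int_0^T(\p_x^2v-\p_x^4v)\,dt\in H^{-9/2}(\R). \]
So $(m*\psi)''$ is bounded, and $\int_{y-1}^{y+1}m\,dx\le m*\psi(y)=O(\LR{y}^2)$. The growth condition is therefore automatic in the real case. In both cases Proposition~\ref{prop_unif} gives $v\in\cL_T$, and Theorem~\ref{thm_ul}~(I) gives uniqueness.

The solutions of \cite{K13} are obtained, after rescaling, in a space $W^{-1/2}$ in which Schwartz functions are dense and on which the nonlinear term is a continuous quadratic map. By its definition, $W^{-1/2}$ embeds into $X^{-1/2,1}+L^2_{t,x}$, where $X^{-1/2,1}=S_+(t)H^1_tH^{-1/2}_x$. By \eqref{smooth} it embeds into $\cL$. Hence the nonlinear term is given by the pointwise square, and these solutions are weak solutions.

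(III) A periodic weak solution belongs to $\cL_T$. For periodic data,
\[ \int_0^T|\widehat{\lin}(t,k)|^2dt\sim_T|\hat\phi_0(k)|^2+\LR{k}^{-4}|\hat\phi_1(k)|^2,\qquad k\in\mathbb{Z}, \]
so $\lin\in\cL_T$ exactly when the data are in $\cH^0(\T)$. The solution given by Theorem~\ref{thm_ul} is periodic by uniqueness. It remains to prove continuity, which we do on each short interval after rescaling as above. For functions of a fixed period, the $Y_\sg$ norm is equivalent to $\sup_r\norm{u(r)}{L^2}$, with the norm taken over a period. Thus the first two terms in \eqref{vsg} are continuous in $L^2$. So is the third, because its dyadic series converges uniformly by Proposition~\ref{prop_be}.
\end{proof}

\section{Local regularity of weak solutions}\label{sec_loc}

We prove Proposition~\ref{prop_reg}, starting with a local version.

\begin{lem}\label{lem_loc}
Let $\chi\in C_c^\infty((-1,1))$, and suppose that $\Box v=\p_x^2F$ in the interior of $Q_0$. Put $z:=\chi v$ and $d_p:=\norm{v}{L^2(Q_0)}+\norm{F}{L^p_xL^1_t(Q_0)}$.

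(i) If $d_1<\infty$, then $\norm{z^0}{C^1_tL^2_x}+\norm{z^\pm}{[L^4_xL^2_t]}+\norm{z}{L^4_xL^2_t}\lec d_1$.

(ii) If $d_2<\infty$, then
\[ \Big(\sum_NN^{-1}\norm{z^\pm_N}{L^\infty_tL^2_x}^2\Big)^{1/2}+\sup_NN^{-3/4}\norm{z^\pm_N}{L^4_xL^\infty_t}\lec d_2. \]
Moreover $(z,\p_tz)\in C(I;\cH^{-1/2})$, with norm $O(d_2)$.
\end{lem}

\begin{proof}
We have $\Box z=\sum_{j=0}^2\p_x^jF_j+4\p_x^3(\chi'v)$, where the $F_j$ are linear combinations of products of $F$ or $v$ with $\chi$ and its derivatives. In particular $z^0$ and $\p_t^2z^0$ are $O(d_1)$ in $L^1_tL^2_x$, which gives the bound for $z^0$. Fix $\sg$ and let $U:=z^\sg$. By \eqref{schr}, $LU=\Phi+\p_xH$, where $\Phi$ and $H$ have spectrum in $|\xi|\ge1$ and
\[ \norm{\Phi}{L^1_{t,x}}+\norm{H}{L^2_{t,x}}+\norm{H}{L^1_xL^2_t}\lec d_1,\qquad \norm{\Phi}{L^{4/3}_xL^1_t}\lec d_2. \]

Let $\theta(r):=\psi(2r)$, $|\xi|\ge1$, $1\le\nu\le4\xi^2$, and $J=[t_0,t_0+\nu^{-1}]\subset I$. Then
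\begin{equation}\label{avg}
\Big|e^{i\sg t_0\xi^2}\hat U(t_0,\xi)+\int_J\theta(\nu(t'-t_0))e^{i\sg t'\xi^2}\widehat{LU}(t',\xi)\,dt'\Big|\lec\nu^{1/2}\norm{\hat z(\cdot,\xi)}{L^2(J)}.
\end{equation}
Indeed, the expression on the left equals $-\int_J\nu\theta'(\nu(t'-t_0))e^{i\sg t'\xi^2}\hat U\,dt'$. Insert \eqref{split} and integrate by parts in the term containing $\xi^{-2}\p_t\hat z$. There are no boundary terms, and the resulting integrand is $O(\nu|\hat z|)$. This proves \eqref{avg}.

(i) Let $\Theta_{t'}$ be the multiplier with symbol $\theta(t'\xi)$, and put
\[ g:=U(0)+\int_0^1S(-t')\Theta_{t'}\Phi(t')\,dt'. \]
Use \eqref{avg} with $t_0=0$ and $\nu=|\xi|$, and estimate the contribution of $\p_xH$ by the Cauchy--Schwarz inequality. This gives $|\hat g(\xi)|\lec|\xi|^{1/2}\big(\norm{\hat z(\cdot,\xi)}{L^2_t}+\norm{\hat H(\cdot,\xi)}{L^2_t}\big)$, so $\norm{g}{H^{-1/2}}\lec d_1$. The Duhamel formula can now be written as $U=R_0+E_0$, with
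\begin{align*}
R_0(t)&:=S(t)g+\cI\p_xH(t)-\int_t^1S(t-t')\Theta_{t'}\Phi(t')\,dt',\\
E_0(t)&:=\int_0^tS(t-t')(1-\Theta_{t'})\Phi(t')\,dt'.
\end{align*}
The first two terms of $R_0$ are $O(d_1)$ in $L^\infty_xL^2_t$ by \eqref{smooth}. For $0<t<t'$, the kernel $k$ of $S(t-t')\Theta_{t'}$ satisfies
\[ \norm{k}{L^4_x}^2\le\norm{k}{L^2_x}\norm{k}{L^\infty_x}\lec(t')^{-1/2}(t'-t)^{-1/2}, \]
and the integral of the right side over $t\in(0,t')$ equals $2$. By Minkowski's inequality, the third term is $O(d_1)$ in $L^2_tL^4_x\subset L^4_xL^2_t$. With $n(t):=\norm{\Phi(t)}{L^1_x}$, we have shown
\[ \norm{R_0}{[L^4_xL^2_t]}\lec d_1,\qquad |E_0(t,x)|\lec\int_0^t\frac{n(t')}{\sqrt{t-t'}}\,dt', \]
the second bound being the dispersive estimate. The same argument with time reversed gives $U=R_1+E_1$, where
\[ \norm{R_1}{[L^4_xL^2_t]}\lec d_1,\qquad |E_1(t,x)|\lec\int_t^1\frac{n(t'')}{\sqrt{t''-t}}\,dt''. \]
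At each point we use the representation with the smaller $|E_j|$. This yields
\[ |U|\le|R_0|+|R_1|+|E_0E_1|^{1/2}. \]
By Fubini's theorem and \eqref{beta}, $\norm{E_0E_1}{L^1_tL^\infty_x}\lec\norm{n}{L^1}^2\lec d_1^2$. Hence $\norm{U}{[L^4_xL^2_t]}\lec d_1$. Since $z=z^0+z^++z^-$ is supported in $Q_0$, (i) follows.

(ii) Divide $I$ into $N$ intervals $J$ of length $N^{-1}$, and set
\[ c_{N,J}:=\norm{z_N}{L^2(J\times\R)}+\norm{H_N}{L^2(J\times\R)},\qquad\text{so that}\quad \sum_{N,J}c_{N,J}^2\lec d_1^2. \]
By \eqref{avg} with $\nu=N$, we have for $t\in J$
\[ U_N(t)=S(t)f_{N,J}+\int_J\gamma(t,t')S(t-t')(\p_xH_N+\Phi_N)(t')\,dt', \]
where $\norm{f_{N,J}}{L^2}\lec N^{1/2}c_{N,J}$ and $\gamma=\mathbf{1}_{t'<t}-\theta(N(t'-t_0))$ has modulus at most $1$. Write $U_N=U_N'+U_N''$, with $U_N''$ the contribution of $\Phi_N$. Since $\norm{\p_xH_N}{L^1(J;L^2)}\lec N^{1/2}c_{N,J}$, Minkowski's inequality and \eqref{max} give
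\[ \norm{U_N'}{L^\infty(J;L^2)}+N^{-1/4}\norm{U_N'}{L^4_xL^\infty_t(J\times\R)}\lec N^{1/2}c_{N,J}. \]
Summing over $J$ gives the required bounds for $U'_N$. Next let $m(x):=\norm{\Phi(\cdot,x)}{L^1_t}$. By \eqref{kernel},
\[ |U_N''(t,x)|\lec N^{1/2}\int\frac{m(x')\,dx'}{|x-x'|^{1/2}},\qquad \norm{U_N''(t)}{L^2}^2\lec N^{1/2}\iint\frac{m(x)m(x')}{|x-x'|^{1/2}}\,dx\,dx'. \]
The Hardy--Littlewood--Sobolev inequality yields $\norm{U_N''}{L^4_xL^\infty_t}\lec N^{1/2}d_2$ and $\norm{U_N''}{L^\infty_tL^2_x}\lec N^{1/4}d_2$, which is more than enough. Finally, each $U_N$ is continuous in $L^2$, and we have just seen that $\sum_NU_N$ converges in $H^{-1/2}$ uniformly in time. This gives the last assertion.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_reg}]
Choose $\chi$ with $\sum_j\chi(x-j)=1$, and decompose $v$ accordingly. The pieces with $|j-y|\le3$ are estimated by Lemma~\ref{lem_loc}, and they are the only ones that occur in \eqref{reg1}. For $|x|\ge1$, the kernels of $P_N$, $P_NP_{>1}$ and $P_NP_{>1}\p_x^{-2}$ are $O(N^{-k}|x|^{-k})$, together with each of their derivatives. By the $C(I;\cH^{-1/2})$ bound of the lemma, a piece with $|j-y|>3$ therefore contributes at most
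\[ CN^{-k}\LR{j-y}^{-k}\big(\norm{v}{L^2(Q_j)}+\norm{F}{L^2_xL^1_t(Q_j)}\big) \]
to $|v_N^\pm|$ on $Q_y$. The same holds for $|v^0|$ and $|\p_tv^0|$ with $N=1$. Summing over $j$ and $N$ proves \eqref{reg2} and \eqref{reg3}.
\end{proof}

\section{Bilinear estimate in uniformly local spaces}\label{sec_be}

We say that a bilinear operator has \emph{size} $c$ if it is of the form
\[ (f,g)\mapsto\iint k(x_1,x_2)f(x-x_1)g(x-x_2)\,dx_1dx_2, \]
with $\iint(1+|x_1|+|x_2|)^j|k|\,dx_1dx_2\lec_jc$ for every $j$. By Minkowski's inequality, such an operator obeys the same H\"older inequalities as the product, with constant $O(c)$. This holds in the spaces $[E]$ and in polynomially weighted spaces.

For signs $\sg,\sg_1,\sg_2$, let $\cT^\sg_{\sg_1\sg_2}$ be the bilinear multiplier with symbol
\[ m^\sg_{\sg_1\sg_2}:=\frac{\xi}{\sg\xi^2-\sg_1\xi_1^2-\sg_2\xi_2^2},\qquad \xi=\xi_1+\xi_2. \]
We apply it only to dyadic pieces $f_{N_1},g_{N_2}$ of functions with spectrum in $\R\setminus(-1,1)$, so that $|\xi_j|\sim N_j$ even when $N_j=1$. We have $m^-_{\sg_1\sg_2}=-m^+_{-\sg_1,-\sg_2}$ and
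\[ m^+_{++}=\frac1{2\xi_1}+\frac1{2\xi_2},\quad m^+_{+-}=\frac1{2\xi_2},\quad m^+_{-+}=\frac1{2\xi_1},\quad m^+_{--}=\frac{\xi}{\xi^2+\xi_1^2+\xi_2^2}. \]
Inserting smooth cutoffs to $|\xi_j|\sim N_j$, we see that on such pieces
\begin{equation}\label{size}
\cT^\sg_{\sg_1\sg_2}\ \text{has size}\ \frac1{\min\{N_1,N_2\}},\qquad \cT^\sg_{+\sg_2}-\cT^\sg_{-\sg_2}\ \text{has size}\ \frac1{N_2}.
\end{equation}
Let $\Pi:=\p_x^{-1}P_{>1}$. The operator $P_N\Pi$ has norm $O(N^{-1})$ on all the spaces just mentioned. By the choice of symbol, $\cT=\cT^\sg_{\sg_1\sg_2}$ satisfies
\begin{equation}\label{NF}
L_\sg\Pi\cT(f,g)=P_{>1}(fg)+\Pi\cT(L_{\sg_1}f,g)+\Pi\cT(f,L_{\sg_2}g).
\end{equation}
Below, $N_1\approx N_2$ means $\frac18\le N_1/N_2\le8$. If this fails, the output frequency is comparable to $\max\{N_1,N_2\}$.

\begin{proof}[Proof of Proposition~\ref{prop_be}]
Let $\norm{v}{X}=\norm{w}{X}=1$, and choose $F$ with $\Box v=\p_x^2F$ and $\norm{F}{[L^2_xL^1_t]}\le2$. The left sides of \eqref{reg2} and \eqref{reg3} are $O(1)$ for both $v$ and $w$. In particular $\norm{v_N^\pm}{L^\infty}+\norm{w_N^\pm}{L^\infty}\lec N$ by Bernstein's inequality. We expand $vw$ using \eqref{split}.

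\smallskip\noindent\textbf{Terms containing $v^0$ or $w^0$.}
Up to symmetry, these are $P_{>1}(v^0w^0)$, $-P_1(v^0w^\sg)$ and $P_{>1}(v^0w^{-\sg}_{N_2})$. The first two, and the third when $N_2\le8$, have bounded spectrum and are $O(1)$ in $[L^1_{t,x}]$. Lemma~\ref{lem_linear}~(ii) applies to them.

For $N_2\ge16$, the operator $P_{>1}$ acts as the identity and $N\sim N_2$. The multiplier $\cT'$ with symbol $[i\sg(\xi^2+\xi_2^2)]^{-1}$ has size $N^{-2}$ on these functions, and
\[ v^0w^{-\sg}_{N_2}=L_\sg\cT'(v^0,w^{-\sg}_{N_2})-\cT'(\p_tv^0,w^{-\sg}_{N_2})-\cT'(v^0,L_{-\sg}w^{-\sg}_{N_2}). \]
The function $b=\cT'(v^0,w^{-\sg}_{N_2})$ is $O(N^{-3/2})$ in $[L^2_x]$ at each time, and $\cI_\sg L_\sg b=b-S_\sg(t)b(0)$. The last two terms are $O(N^{-3/2})$ in $[L^1_{t,x}]$. By Lemma~\ref{lem_linear}, the total contribution to the $Y_\sg$ norm is $O(N^{-1})$.

\smallskip\noindent\textbf{The remaining terms.}
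It remains to treat $(v^++v^-)(w^++w^-)$. As $v^\pm,w^\pm\in\cL$, this is the limit in $\LR{x}^2L^1_{t,x}$ of the sums
\[ G=\sum v^{\sg_1}_{N_1}w^{\sg_2}_{N_2}\qquad(\sg_1,\sg_2=\pm,\quad N_1,N_2\le n). \]
The Duhamel integrals converge in $C(I;\mathcal{S}')$, and the $Y_\sg$ norm is lower semicontinuous under this convergence. So we need only a bound independent of $n$. By \eqref{NF},
\[ \cI_\sg P_{>1}G=b-S_\sg(t)b(0)-\cI_\sg(q+q'), \]
where
\[ b=\Pi\sum\cT^\sg_{\sg_1\sg_2}(v^{\sg_1}_{N_1},w^{\sg_2}_{N_2}),\qquad q=\Pi\sum\cT^\sg_{\sg_1\sg_2}(L_{\sg_1}v^{\sg_1}_{N_1},w^{\sg_2}_{N_2}), \]
and $q'$ is $q$ with $v$ and $w$ interchanged. By Lemma~\ref{lem_linear} it suffices to show
\begin{equation}\label{bq}
\sup_{r\in I}\norm{b_N(r)}{[L^2_x]}\lec N^{-1/2}\log(2N),\qquad \norm{q_N}{[L^1_{t,x}]}\lec N^{-1}.
\end{equation}

\smallskip\noindent\textbf{Estimate of $b$.}
Let $e_M(y)$ be $M^{-1/2}$ times the sum of the $L^\infty_tL^2_x(Q_y)$ norms of $v^\pm_M$ and $w^\pm_M$. Then $\sum_Me_M(y)^2\lec1$ for each $y$. Split the kernel of $\cT$ over unit squares and use \eqref{size}. This gives
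\[ \sum_{N_1\approx N_2}\norm{\cT(v^{\sg_1}_{N_1},w^{\sg_2}_{N_2})(r)}{L^1(|x-y|\le1)}\lec\sum_{j_1,j_2\in\mathbb{Z}}\ \sum_{N_1\approx N_2}\frac{e_{N_1}(y+j_1)\,e_{N_2}(y+j_2)}{\LR{j_1}^2\LR{j_2}^2}\lec1. \]
Since $P_N\Pi$ maps $[L^1_x]$ to $[L^2_x]$ with norm $O(N^{-1/2})$, these terms are acceptable. Only $O(\log 2N)$ other pairs contribute to $b_N$. Each has larger frequency $\sim N$ and, with $M=\min\{N_1,N_2\}$, contributes $O(N^{-1}\cdot M^{-1}\cdot M\cdot N^{1/2})$. This proves the first bound in \eqref{bq}.

\smallskip\noindent\textbf{Estimate of $q$.}
Here we sum over $\sg_1$ first. By \eqref{schr},
\[ \sum_{\sg_1}\cT^\sg_{\sg_1\sg_2}(L_{\sg_1}v^{\sg_1}_{N_1},w^{\sg_2}_{N_2})=-\frac i2\big(\cT^\sg_{+\sg_2}-\cT^\sg_{-\sg_2}\big)(P_{>1}F_{N_1},w^{\sg_2}_{N_2}). \]
By the second part of \eqref{size} and by \eqref{reg3}, the $[L^1_{t,x}]$ norm of this function is
\[ \lec N_2^{-1}\norm{F}{[L^{4/3}_xL^1_t]}\norm{w^{\sg_2}_{N_2}}{[L^4_xL^\infty_t]}\lec N_2^{-1/4}. \]
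For given $N$ and $N_2$, a contributing $N_1$ satisfies $N_1\le8N_2$ or $N_1\sim N$. Therefore
\[ \norm{q_N}{[L^1_{t,x}]}\lec N^{-1}\sum_{N_2}N_2^{-1/4}\log(2N_2)\lec N^{-1}.\qedhere \]
\end{proof}

\section{Uniform local bound for $s=-\frac12$}\label{sec_unif}

This section is devoted to Proposition~\ref{prop_unif}. Subdividing the time interval and using \eqref{scale}, we may assume that $v$ solves \eqref{gBmu} with $0<\mu\le1$ and that
\[ \norm{(v,\p_tv)(t)}{\cH^{-1/2}}\le\e\qquad(t\in I), \]
with $\e$ as small as we wish. The rescaling does not change the order of growth of the local $L^2$ norms. Put $u:=(v^+,v^-)$ and $\om(x):=\LR{\kappa x}^{-K}$, where $0<\kappa\le1$. We apply \eqref{reg1}, and then \eqref{reg2} and \eqref{reg3}, with $F=\mu v-v^2$. This shows that there is a $K$, depending only on the order of growth, such that
\begin{equation}\label{qual}
\om^{1/2}v\in L^2_{t,x}\cap L^4_xL^2_t,\qquad \om u\in L^2_{t,x},\qquad \sup_NN^{-3/4}\norm{\om u_N}{L^4_xL^\infty_t}<\infty.
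\end{equation}
We use \eqref{qual} only qualitatively. Implicit constants may depend on $K$ but not on $\kappa$, and $\e$ is small depending on $K$.

Write $\norm{f}{H^s(\om)}^2:=\sum_NN^{2s}\norm{\om f_N}{L^2}^2$, and likewise for $\om^2$. Since $\om(x)\lec\LR{x-x'}^K\om(x')$, weights can be moved through the multipliers used below and distributed among the factors at will.

Let $\mathcal{E}$ be the space of pairs $a=(a^+,a^-)\in H^{-1/2}(\R;\mathbb{C}^2)$ with spectrum in $|\xi|\ge1$. The operators $L,S,\cI$ act on pairs componentwise, with the corresponding signs. For a scalar function $h$ put $\iota h:=(\frac i2P_{>1}h,-\frac i2P_{>1}h)$, so that $Lu=\iota(v^2-\mu v)$. Define the symmetric bilinear map
\[ B(f,g)^\sg:=\frac{i\sg}2\sum_{\sg_1,\sg_2}\sum_{N_1,N_2}\Pi\cT^\sg_{\sg_1\sg_2}(f^{\sg_1}_{N_1},g^{\sg_2}_{N_2}). \]
We write $B=B'+B''$, where $B''$ collects the terms with $N_1\approx N_2$. For $1\le p\le\infty$, \eqref{size} gives
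\begin{gather}
\norm{P_NB'(f,g)}{L^p}\lec\frac1N\sum_{M\lec N'\sim N}\frac1M\big(\norm{f_M}{L^\infty}\norm{g_{N'}}{L^p}+\norm{g_M}{L^\infty}\norm{f_{N'}}{L^p}\big),\label{B1}\\
\norm{B''(f,g)}{W^{1,1}}\lec\sum_{N_1\approx N_2}N_1^{-1}\norm{f_{N_1}}{L^p}\norm{g_{N_2}}{L^{p'}}.\label{B2}
\end{gather}
Only the terms with $N_1\gtrsim N$ contribute to $P_NB''$. By Bernstein's inequality we obtain
\begin{equation}\label{B3}
\begin{gathered}
\norm{B(f,g)}{H^{s+3/4}}\lec_s\norm{f}{H^s}\norm{g}{H^s}\qquad(s\ge-\tfrac12),\\
\norm{B(f,g)}{H^{-1/2}(\om^2)}\lec\norm{f}{H^{-1/2}(\om^2)}\norm{g}{H^{-1/2}}.
\end{gathered}
\end{equation}
By the contraction principle, the equation
\[ a(t)+B(a(t),a(t))=u(t) \]
has a unique solution of norm $O(\e)$ in $\mathcal{E}$. It depends on $u(t)$ in a Lipschitz way, both in $H^{-1/2}$ and in $H^{-1/2}(\om^2)$. We set
\begin{equation}\label{abh}
\begin{gathered}
\alpha:=a^++a^-,\qquad \beta:=v^0+B(a,a)^++B(a,a)^-,\\
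h:=2\alpha\beta+\beta^2-\mu(\alpha+\beta).
\end{gathered}
\end{equation}
Thus $v=\alpha+\beta$ and $v^2-\mu v=\alpha^2+h$. The normal form will remove $\alpha^2$. To estimate $h$ we use the quantities
\[ \La(a):=\sup_NN^{-15/16}\norm{\om a_N}{L^\infty},\qquad A(a):=\sup_NN^{-7/8}\norm{\om^2a_N}{L^\infty}. \]
Both are $O(\norm{\om a}{L^2})$. If $\norm{a}{H^{-1/2}}\lec\e$, then $\norm{a_N}{L^\infty}\lec\e N$, and consequently $\La(a)^2\lec\e A(a)$.

\begin{lem}\label{lem_fixed}
Fix a time. Let $a\in\mathcal{E}$ be any pair with $\norm{a}{H^{-1/2}}\lec\e$ and $\om a\in L^2$, and define $\alpha,\beta,h$ by \eqref{abh}. Put $h'':=2\sum_M\beta_MP_{\le4M}\alpha$ and $h':=h-h''$. Then
\[ \norm{h'}{H^{-1/2}(\om)}+\norm{\om h''}{L^1}+\norm{B(\iota h,a)}{H^{-1/2}(\om^2)}\lec\e\big(1+A(a)\big). \]
\end{lem}

\begin{proof}
Let $\La=\La(a)$, and write $\beta=\beta'+\beta''$, where $\beta''$ is the contribution of $B''$. By \eqref{B2}, $\norm{\beta''}{W^{1,1}}\lec\e^2$. Use \eqref{B1} once with $p=2$ and the weight on the low frequency factor, and once with $p=\infty$ and the weight on the high frequency factor. Since $W^{1,1}\subset L^\infty$, this gives
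\[ \norm{\beta'}{H^{1/2}(\om)}+\norm{\om\beta}{L^\infty}\lec\e(1+\La). \]
Also $\norm{\beta}{L^4}\lec\norm{\beta}{H^{1/4}}\lec\e$ by \eqref{B3}. We have
\[ h'=2\sum_{N\ge8}\alpha_NP_{\le N/8}\beta+\beta^2-\mu(\alpha+\beta), \]
and the $N$-th term of the sum has frequency $\sim N$. Hence $\norm{h'}{H^{-1/2}(\om)}\lec\e(1+\La)$. Next,
\begin{align*}
\norm{\om h''}{L^1}&\lec\sum_M\norm{\om\beta'_M}{L^2}\norm{P_{\le4M}\alpha}{L^2}+\sum_M\norm{\beta''_M}{L^1}\norm{\om P_{\le4M}\alpha}{L^\infty}\\
&\lec\norm{\beta'}{H^{1/2}(\om)}\norm{\alpha}{H^{-1/2}}+\e^2\La\sum_MM^{-1/16}\lec\e(1+\La).
\end{align*}
For $\om g\in L^1$ and $f\in\mathcal{E}$, Bernstein's inequality, \eqref{B1} with $p=2$ and \eqref{B2} with $p=1$ give
\begin{equation}\label{B4}
\begin{gathered}
\norm{B'(\iota g,f)}{H^{-1/2}(\om^2)}\lec\norm{\om g}{L^1}\norm{f}{H^{-1/2}},\\
\norm{B''(\iota g,f)}{H^{-1/2}(\om^2)}\lec\norm{\om g}{L^1}\La(f).
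\end{gathered}
\end{equation}
Apply \eqref{B3} to $h'$ and \eqref{B4} to $h''$. We obtain $\norm{B(\iota h,a)}{H^{-1/2}(\om^2)}\lec\e(1+\La)^2$. As $(1+\La)^2\lec1+A(a)$, the lemma follows.
\end{proof}

We now justify the equation for $a(t)$.

\begin{lem}\label{lem_eq}
We have $A(a)\in L^1(I)$ and $La=\iota h+G$, where
\[ \norm{G(t)}{H^{-1/2}(\om^2)}\lec\e\big(1+A(a(t))\big)\quad\text{for a.e. }t. \]
\end{lem}

\begin{proof}
For dyadic $n\ge2$, define $a^{(n)},\alpha^{(n)},\beta^{(n)},h^{(n)}$ as above, with $u$ replaced by $u^{(n)}:=P_{\le n}u$. Then $P_{\le n}v=\alpha^{(n)}+\beta^{(n)}$, and
\[ Lu^{(n)}=\iota\big((\alpha^{(n)})^2+h^{(n)}+r^{(n)}\big),\qquad r^{(n)}:=P_{\le n}(v^2)-(P_{\le n}v)^2. \]
By \eqref{qual}, $\om r^{(n)}\to0$ in $L^1_{t,x}\cap L^2_xL^1_t$.

For each $t$, $a^{(n)}(t)\to a(t)$ in $H^{-1/2}$. By \eqref{B3} and dominated convergence, $B(a^{(n)},a^{(n)})\to B(a,a)$ in $L^2_{t,x}$. With \eqref{qual}, this shows that $\om a^{(n)}\to\om a$ and $\beta^{(n)}\to\beta$ in $L^2_{t,x}$. Hence $h^{(n)}\to h$ as tempered distributions, $A(a)\in L^1(I)$, and $A(a^{(n)})\to A(a)$ in $L^1(I)$.

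Fix $n$. Iterating the first bound in \eqref{B3} shows that $a^{(n)}\in L^\infty_tH^s$ for every $s$. The function $u^{(n)}$ is absolutely continuous with values in the Hilbert space $H^{-1/2}(\om^2)$. By the Lipschitz property, so is $a^{(n)}$. Thus $La^{(n)}\in L^1_tH^{-1/2}(\om^2)$, and we may sum \eqref{NF} to obtain
\[ La^{(n)}+2B(La^{(n)},a^{(n)})=\iota(h^{(n)}+r^{(n)}). \]
So $G^{(n)}:=La^{(n)}-\iota(h^{(n)}+r^{(n)})$ belongs to $L^1_tH^{-1/2}(\om^2)$ and satisfies
\[ G^{(n)}=-2B(G^{(n)},a^{(n)})-2B(\iota h^{(n)},a^{(n)})-2B(\iota r^{(n)},a^{(n)}). \]
The first term on the right is absorbed by \eqref{B3}. Lemma~\ref{lem_fixed} then gives, for a.e.\ $t$,
\begin{equation}\label{Gn}
\norm{G^{(n)}}{H^{-1/2}(\om^2)}\lec\e\big(1+A(a^{(n)})\big)+\norm{B(\iota r^{(n)},a^{(n)})}{H^{-1/2}(\om^2)}.
\end{equation}

We claim that the last term tends to zero in $L^1(I)$. Substitute $a^{(n)}=u^{(n)}-B(a^{(n)},a^{(n)})$. The second summand is bounded in $L^\infty_tL^2_x$. Hence, by \eqref{B4}, every part except $B''(\iota r^{(n)},u^{(n)})$ contributes $O(\norm{\om r^{(n)}}{L^1_{t,x}})$. By \eqref{size} and H\"older's inequality in spacetime, this remaining part contributes
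\[ \lec\norm{\om r^{(n)}}{L^{4/3}_xL^1_t}\sum_NN^{-1}\norm{\om u_N}{L^4_xL^\infty_t}. \]
The sum is finite by \eqref{qual}, and the claim follows.

The right side of \eqref{Gn} therefore converges in $L^1(I)$ to $\e(1+A(a))$. So a subsequence of $G^{(n)}$ converges weakly in $L^1_tH^{-1/2}(\om^2)$, and the limit obeys the stated bound. As a distribution this limit equals $La-\iota h$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_unif}]
We first remove the weight. By the two lemmas, $La=\iota h''+G'$ with $G':=\iota h'+G$, and
\begin{equation}\label{final}
\norm{G'}{L^1_tH^{-1/2}(\om^2)}+\norm{\om^2h''}{L^1_{t,x}}\lec\e\big(1+\norm{A(a)}{L^1_t}\big).
\end{equation}
Neither $G'$ nor $h''$ depends on $\kappa$. We have $\norm{[L,\om^2]a_N}{L^2}\lec\e N^{3/2}$. On an interval $J$ of length $N^{-1}$, the Strichartz estimate in \eqref{max} therefore gives
\[ \norm{\om^2a_N}{L^4(J;L^\infty)}\lec\e N^{1/2}+\norm{\om^2La_N}{L^1(J;L^2)}. \]
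Sum over $J$ and use \eqref{final} with Bernstein's inequality. This yields
\[ \norm{\om^2a_N}{L^4_tL^\infty_x}\lec\e N^{3/4}\big(1+\norm{A(a)}{L^1_t}\big). \]
Multiplying by $N^{-7/8}$ and summing over $N$, we get $\norm{A(a)}{L^1_t}\lec\e(1+\norm{A(a)}{L^1_t})$. This norm is finite by Lemma~\ref{lem_eq}, so it is $O(\e)$ uniformly in $\kappa$. Letting $\kappa\to0$ in \eqref{final}, we conclude that
\[ G'\in L^1_tH^{-1/2},\qquad h''\in L^1_{t,x}, \]
with no weight.

Now $a=S(t)f+\cI G'+\cI\iota h''$ for some $f\in H^{-1/2}$. The first two terms lie in $\cL$ by \eqref{smooth}. Since $\norm{h''_N}{L^1_tL^2_x}\lec N^{1/2}$, the same estimate gives $\norm{a_N}{\cL}\lec1$ for every $N$. We insert this bound in $B$. By \eqref{size} and Bernstein's inequality,
\begin{gather*}
\norm{P_NB'(a,a)}{\cL}\lec N^{-1}\sum_{M\lec N'\sim N}M^{-1}\norm{a_M}{L^\infty_{t,x}}\norm{a_{N'}}{\cL}\lec N^{-1}\log(2N),\\
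\norm{P_NB''(a,a)}{\cL}\lec N^{-1/2}\sum_{N_1\approx N_2\gtrsim N}N_1^{-1}\norm{a_{N_1}}{L^\infty_tL^2_x}\norm{a_{N_2}}{\cL}\lec N^{-1}.
\end{gather*}
Thus $\norm{\beta_M}{\cL}\lec M^{-1}\log(2M)$, and
\[ \norm{h''_N}{[L^1_{t,x}]}\lec\sum_{M\gtrsim N}\norm{\beta_M}{\cL}\norm{P_{\le4M}\alpha}{\cL}\lec N^{-1}\log^2(2N). \]
Lemma~\ref{lem_linear}~(ii) now gives $\norm{\cI\iota h''}{\cL}\lec\sum_NN^{-1/2}\log^2(2N)<\infty$. Hence $a\in\cL$. Since $\beta\in L^\infty_tL^2_x$, we conclude that $v=\alpha+\beta\in\cL$.
\end{proof}

\section{Non-existence for $s<-\frac12$}\label{sec_non}

\begin{proof}[Proof of Theorem~\ref{thm_main} (II)]
Let $v$ be a weak solution on $[0,T]\times J$. Then $\Box v=\p_x^2F$ with $F=v-v^2\in L^1_{\rm loc}$. Any box $[t_0,t_0+r^2]\times[x_0-r,x_0+r]$ contained in $[0,T]\times J$ can be translated and rescaled to $Q_0$. By Lemma~\ref{lem_loc}~(i) and a finite covering, $v\in L^4_xL^2_t([0,T]\times J')$ for each compact $J'\subset J$. So $F\in L^2_xL^1_t$ on these sets, and Lemma~\ref{lem_loc}~(ii) gives $(v,\p_tv)\in C([0,T];\cH^{-1/2}_{\rm loc}(J))$.

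Let $s<-\frac12$. Choose nonzero test functions $\chi_j$, $j\ge1$, such that each nonempty open interval contains the support of one of them. By the first part, data that admit a weak solution on some $[0,T]\times J$ belong to one of the sets
\[ E_{j,n}:=\{\phi\in\cH^s(Z):\norm{\chi_j\phi}{\cH^{-1/2}}\le n\},\qquad j,n\ge1. \]
Each $E_{j,n}$ is closed, convex and symmetric. If it had an interior point, it would contain a neighborhood of the origin. Multiplication by $\chi_j$ would then be bounded from $\cH^s$ to $\cH^{-1/2}$, which is false. Hence the union of the $E_{j,n}$ is meagre.
\end{proof}

\begin{rem}
The converse also holds. Data that lie in $\cH^{-1/2}_{\rm loc}$ near $x_0$ can be cut off, and Theorem~\ref{thm_ul} then applies. Thus GB has a weak solution on $[0,T]\times J$ for some $T>0$ and some neighborhood $J$ of $x_0$ if and only if the data belong to $\cH^{-1/2}_{\rm loc}$ near $x_0$.
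\end{rem}

\end{document}
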